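\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\At}{\mathrm{At}}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\row}{\mathit{row}}
\newcommand{\suf}{\mathtt{suf}}
\newcommand{\GL}{\mathsf{GL}^{*}}
\newcommand{\LS}{\mathsf{L}^{*}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}

\title{Learning GKAT Automata: A Short Correctness Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The algorithm $\GL$ of Zetzsche, Silva and Sammartino learns automata for Guarded Kleene Algebra with Tests (GKAT) from membership and equivalence queries. Their main theorem states that, given the language of a finite normal automaton, it terminates with the minimization of that automaton. Its proof analyses how a counterexample changes the observation table, which is delicate because a counterexample need not produce a new state. We give a short, self-contained proof that makes no such analysis. It consists of a bound on the size of hypotheses, one induction on words, and counting. Separately, we show that $\GL$ poses at most $n$ equivalence queries if the minimization has $n$ states.
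\end{abstract}

\section{Introduction}

To verify a system one needs a model of it, and often the only way to obtain one is by experiment. \emph{Automata learning} makes such experiments systematic \cite{vaandrager}. Its standard method is Angluin's $\LS$ \cite{angluin87}, which infers the minimal deterministic automaton of a regular language by questioning a teacher. The usual reason given for its termination is that every refuted hypothesis is followed by a larger one.

\emph{Guarded Kleene Algebra with Tests} (GKAT) \cite{smolka} is a theory of programs built from sequencing, conditionals and while-loops. Zetzsche, Silva and Sammartino \cite{zss} adapted $\LS$ to its automata and proved that the resulting algorithm, $\GL$, learns the minimization of any finite normal automaton. For $\GL$ the usual reason for termination fails, since a refuted hypothesis can be followed by one of the same size. The central step in \cite{zss} determines when this can happen. It is the last of four lemmas and two propositions on observation tables, which follow a study of minimization.

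In this paper we prove the same theorem, for the same algorithm, with less. Specifically:
\begin{itemize}
\item We obtain termination without a measure of progress. Hypotheses have bounded size (Lemma~\ref{size}) and are correct on all earlier counterexamples (Lemma~\ref{agree}). They therefore come from a finite set and never repeat (Theorem~\ref{main}).
\item We identify the last hypothesis with the minimization by counting its states (Lemma~\ref{identify}). There is no need to show that hypotheses are reachable, or minimal among the automata consistent with the table.
\item In a supplement, on which the theorem does not depend, we recover the polynomial query bound of \cite{zss} (Proposition~\ref{queries}).
\end{itemize}
The whole proof is in Sections~\ref{minimal} and~\ref{learning}, and it relies only on definitions. Its ingredients are classical, and Section~\ref{related} says where they come from.

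\section{Overview of the approach}

We first recall the algorithm, and then use an example to explain the difficulty and the way around it.

\subsection{$\GL$ algorithm}

Fix finite non-empty sets $\At$ of \emph{atoms} and $\Sigma$ of \emph{actions}, and put $A = \At \cdot \Sigma$. The \emph{guarded strings} are the elements of $\GS = A^* \cdot \At$. For $z \in \GS$, let $\suf(z)$ be the set of $e \in \GS$ such that $z = we$ for some $w \in A^*$.

A teacher knows a language $L \subseteq \GS$. A \emph{membership query} asks whether a guarded string lies in $L$. An \emph{equivalence query} asks whether an automaton accepts $L$. If it does not, the teacher supplies a \emph{counterexample}, a guarded string on which the automaton and $L$ disagree.

The learner keeps a \emph{table} $T = (S,E,\row)$ with finite sets $S \subseteq A^*$ and $E \subseteq \GS$, and fills it by membership queries. We regard a row as the set of columns in which it has entry $1$:
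\[
\row(t) = \{ e \in E \mid te \in L \} \qquad (t \in S \cup S \cdot A).
\]
The table is \emph{closed} if every non-empty row equals $\row(s)$ for some $s \in S$. A closed table yields a \emph{hypothesis} $m(T)$ whose states are the rows indexed by $S$. The state $\row(s)$ accepts the atoms it contains, and on $a \in A$ it moves to $\row(sa)$, provided that this row is non-empty (Definition~\ref{hyp}). Algorithm~\ref{alg} is $\GL$ in this notation. We assume nothing about the choices of $t$ and $z$.

\begin{algorithm}[t]
\begin{algorithmic}
\State $S \gets \{\varepsilon\}$, $E \gets \At$
\Loop
  \While{some $t \in S \cdot A$ has $\emptyset \neq \row(t) \notin \{\row(s) \mid s \in S\}$}
    \State add one such $t$ to $S$
  \EndWhile
  \State pose an equivalence query for $m(T)$
  \If{the answer is a counterexample $z$}
    \State $E \gets E \cup \suf(z)$
  \Else
    \State \Return $m(T)$
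  \EndIf
\EndLoop
\end{algorithmic}
\caption{$\GL$, due to Zetzsche, Silva and Sammartino \cite{zss}}
\label{alg}
\end{algorithm}

\subsection{Example of execution}\label{example}

We borrow the running example of \cite{zss}. Let $\At = \{b, \overline{b}\}$ and $\Sigma = \{p,q\}$, and let
\[
L = \{ (bp)^k\, \overline{b} q\, \alpha \mid k \geq 0,\ \alpha \in \At \}
\]
be the language of the program $(\mathtt{while}\ b\ \mathtt{do}\ p); q$. The first closed table has $S = \{\varepsilon, \overline{b}q\}$, and its only non-empty row is $\row(\overline{b}q) = \At$. The hypothesis accepts just $\overline{b}qb$ and $\overline{b}q\overline{b}$. Suppose that the teacher answers with $z = bp\overline{b}qb$. In the extended table we have
\[
\row(\varepsilon) = \row(bp) = \{ \overline{b}qb,\ z \}, \qquad \row(\overline{b}q) = \At,
\]
and all other rows are empty. This table is already closed. The second hypothesis has an additional loop labelled $bp$, and it accepts $L$.

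Both hypotheses have two states, so the number of states does not record any progress. However, the second hypothesis classifies $z$ correctly, and it does so simply because $z$ has become a column. Since columns are never removed, a refuted hypothesis can never return. Together with a bound on the size of hypotheses, this gives termination.

\section{Preliminaries}

We recall the automata model of \cite{smolka,zss}. The syntax of GKAT will not be needed.

A \emph{$G$-automaton}, or just \emph{automaton}, is a triple $\Y = (Y,\delta,y_0)$ with a set of states $Y$, an initial state $y_0 \in Y$, and a map $\delta \colon Y \to (2 + \Sigma \times Y)^{\At}$, where $2 = \{0,1\}$. We write $y \xrightarrow{\alpha p} y'$ if $\delta(y)(\alpha) = (p,y')$, and $y \xrightarrow{w} y'$ if there is a path of such transitions from $y$ to $y'$ with label $w \in A^*$. The \emph{language} of a state is
\[
\sem{y} = \{ w\alpha \in \GS \mid y \xrightarrow{w} y' \text{ and } \delta(y')(\alpha) = 1 \text{ for some } y' \},
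\]
and $\Y$ \emph{accepts} $\sem{\Y} = \sem{y_0}$. An automaton is \emph{normal} if the target of every transition has a non-empty language. An \emph{isomorphism} is a bijection of states that preserves the initial state and commutes with the transition maps.

The \emph{derivative} of $K \subseteq \GS$ by $w \in A^*$ is $w^{-1}K = \{ e \in \GS \mid we \in K \}$. A word labels at most one path from a given state, so
\begin{equation}\label{deriv}
w^{-1}\sem{y} =
\begin{cases}
\sem{y'} & \text{if } y \xrightarrow{w} y', \\
\emptyset & \text{if $w$ labels no path from $y$.}
\end{cases}
\end{equation}

\section{The minimal representation $m(\X)$}\label{minimal}

From now on, $\X = (X,\delta,x_0)$ is a finite normal automaton and $L = \sem{\X}$. The language $L$ may be empty.

\begin{definition}[\cite{zss}]
The \emph{minimization} $m(\X)$ has the set of states
$Q = \{ w^{-1}L \mid w \text{ labels a path from } x_0 \}$,
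the initial state $L$, and the transition map
\begin{equation}\label{mintrans}
\partial(K)(\alpha) =
\begin{cases}
(p, (\alpha p)^{-1}K) & \text{if } (\alpha p)^{-1}K \neq \emptyset, \\
1 & \text{if } \alpha \in K, \\
0 & \text{otherwise.}
\end{cases}
\end{equation}
\end{definition}

By \eqref{deriv}, each $K \in Q$ is the language of some $x \in X$, so $n := |Q|$ is finite. The first case of \eqref{mintrans} forces $\delta(x)(\alpha) \in \{p\} \times X$, and the second forces $\delta(x)(\alpha) = 1$. Hence the cases exclude each other, and $p$ is unique. By \eqref{deriv} and normality, a word $w \neq \varepsilon$ labels a path from $x_0$ if and only if $w^{-1}L \neq \emptyset$. Thus
\begin{equation}\label{states}
Q = \{L\} \cup \{ w^{-1}L \mid w \in A^*,\ w^{-1}L \neq \emptyset \}.
\end{equation}

The minimization can be recognised by its size.

\begin{lemma}\label{identify}
A normal automaton $\Y$ that accepts $L$ and has at most $n$ states is isomorphic to $m(\X)$.
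\end{lemma}

\begin{proof}
By \eqref{states} and \eqref{deriv}, each of the $n$ elements of $Q$ is the language of a state of $\Y$. There are at most $n$ states, so $y \mapsto \sem{y}$ is a bijection onto $Q$. It sends the initial state to $L$.

Write $\gamma$ for the transition map of $\Y$. If $\gamma(y)(\alpha) = (p,y')$, then $(\alpha p)^{-1}\sem{y} = \sem{y'}$ is non-empty by normality, so $\partial(\sem{y})(\alpha) = (p,\sem{y'})$. If $\gamma(y)(\alpha) \in 2$, then every $(\alpha p)^{-1}\sem{y}$ is empty, and $\alpha \in \sem{y}$ exactly when $\gamma(y)(\alpha) = 1$. So $\partial(\sem{y})(\alpha) = \gamma(y)(\alpha)$.
\end{proof}

\section{Learning $m(\X)$}\label{learning}

Consider any run of Algorithm~\ref{alg} with a teacher for $L$. All tables below are tables of this run. By construction, $\At \subseteq E$, the set $E$ contains $\suf(e)$ whenever it contains $e$, and $\row(t) = t^{-1}L \cap E$.

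\begin{definition}[\cite{zss}]\label{hyp}
For a closed table $T$, the \emph{hypothesis} $m(T)$ has the set of states $\{\row(s) \mid s \in S\}$, the initial state $\row(\varepsilon)$, and the transition map
\begin{equation}\label{hyptrans}
\delta_T(\row(s))(\alpha) =
\begin{cases}
(p, \row(s\alpha p)) & \text{if } \row(s\alpha p) \neq \emptyset, \\
1 & \text{if } \alpha \in \row(s), \\
0 & \text{otherwise.}
\end{cases}
\end{equation}
\end{definition}

\subsection{Properties of $m(T)$}

We need two facts. The first is that hypotheses are small.

\begin{lemma}\label{size}
At all times $|S| \leq n$. If $T$ is closed, then $m(T)$ is a well-defined automaton with at most $n$ states.
\end{lemma}

\begin{proof}
A word is added to $S$ only if its row is new and non-empty, and adding columns can neither merge two rows nor empty one. So the rows indexed by $S$ are always distinct, and only $\row(\varepsilon)$ among them can be empty. By \eqref{states}, the languages $s^{-1}L$ for $s \in S$ are then distinct elements of $Q$, whence $|S| \leq n$.

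In \eqref{hyptrans}, the state $\row(s)$ determines $s \in S$. Each of the first two conditions implies the corresponding condition of \eqref{mintrans} for $K = s^{-1}L$, so they exclude each other and $p$ is unique. A non-empty $\row(s\alpha p)$ is a state because $T$ is closed.
\end{proof}

The second fact is that each state of a hypothesis accepts exactly those columns that it contains.

\begin{lemma}\label{agree}
If $T$ is closed, then $\sem{r} \cap E = r$ for every state $r$ of $m(T)$.
\end{lemma}

\begin{proof}
We show by induction on the length of $e \in E$ that $e \in \sem{r} \Leftrightarrow e \in r$ for all states $r = \row(s)$, $s \in S$. If $e$ is an atom, this holds by \eqref{hyptrans}. Otherwise $e = ae'$ with $a \in A$ and $e' \in E$. Put $r' = \row(sa)$. Then $e \in r \Leftrightarrow e' \in r'$, since both sides say that $sae' \in L$.

If $r' = \emptyset$, then $e \notin r$, and $e \notin \sem{r}$ because $r$ has no transition labelled $a$. If $r' \neq \emptyset$, then $r \xrightarrow{a} r'$, and the induction hypothesis for the state $r'$ gives
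\[
e \in \sem{r} \iff e' \in \sem{r'} \iff e' \in r' \iff e \in r. \qedhere
\]
\end{proof}

\subsection{Relationship between $m(T)$ and $m(\X)$}

We can now prove the main theorem of \cite{zss}.

\begin{theorem}\label{main}
Let $\X$ be a finite normal $G$-automaton. Every run of $\GL$ with a teacher for $\sem{\X}$ terminates and returns an automaton isomorphic to $m(\X)$.
\end{theorem}

\begin{proof}
Lemma~\ref{agree} for the initial state says that $\sem{m(T)} \cap E = L \cap E$. A counterexample to a hypothesis enters $E$ and stays there, so all later hypotheses classify it correctly. Hence no two hypotheses of the run accept the same language.

By Lemma~\ref{size}, every hypothesis has at most $n$ states. As $\At$ and $\Sigma$ are finite, there are only finitely many such automata up to isomorphism, so only finitely many hypotheses are submitted. Each iteration of the inner loop enlarges $S$, so there are fewer than $n$ such iterations in total. The run therefore terminates.

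The returned hypothesis accepts $L$ and has at most $n$ states. It is normal, because the target $r$ of a transition is non-empty by \eqref{hyptrans}, and $r \subseteq \sem{r}$ by Lemma~\ref{agree}. By Lemma~\ref{identify} it is isomorphic to $m(\X)$.
\end{proof}

\section{Complexity analysis}

Theorem~\ref{main} makes no quantitative claim, and counting all automata with at most $n$ states gives a poor bound. A good one takes one further step, a partition refinement argument of a standard kind (cf.\ \cite{pid}).

\begin{proposition}\label{queries}
$\GL$ poses at most $n$ equivalence queries. If every counterexample contains at most $\ell$ actions, it needs $O\bigl(n\,|\At|\,|\Sigma|\,(|\At| + n\ell)\bigr)$ membership queries.
\end{proposition}

\begin{proof}
If $L = \emptyset$, the first hypothesis is correct. Otherwise, partition the $n+1$ languages in $Q \cup \{\emptyset\}$ according to their intersection with $E$. Initially there are at least two blocks, because $w\alpha \in L$ implies $\alpha \in w^{-1}L \cap \At$. Adding columns can only split blocks.

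Suppose that the suffixes of some counterexample split no block. All derivatives of $L$ lie in $Q \cup \{\emptyset\}$, so the same rows are equal, and the same rows are empty, as before. Each row also contains the same atoms as before. Thus the table is still closed, and by \eqref{hyptrans} the next hypothesis is isomorphic to the refuted one. This is impossible, as no two hypotheses accept the same language. So every counterexample splits a block, and there are at most $n-1$ counterexamples.

The final table has at most $n(1+|A|)$ rows and $|\At| + (n-1)\ell$ columns, and each entry costs one membership query.
\end{proof}

The run in Section~\ref{example} attains the first bound with $n = 2$. The second bound is that of \cite[Section~6]{zss}.

\section{Related work}\label{related}

The algorithm $\GL$, the constructions $m(\X)$ and $m(T)$, and Theorem~\ref{main} are due to Zetzsche, Silva and Sammartino \cite{zss}; see also Zetzsche's thesis \cite{thesis}. Adding all suffixes of a counterexample to the columns goes back to Maler and Pnueli \cite{mp}.

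Each of our three lemmas has a classical ancestor and a counterpart in \cite{zss}. Lemmas~\ref{size} and~\ref{agree} are the guarded forms of Angluin's size bound and consistency lemma \cite{angluin87}. Lemma~\ref{identify} is the uniqueness part of the Myhill--Nerode theorem \cite{nerode}, which appears in \cite{zss} as a corollary of a universal property of $m(\X)$. Our contribution is to show that these three facts, proved directly, suffice. In particular, we dispense with the proposition that \cite{zss} singles out as its main argument: a table can remain closed after a counterexample only if $\row(\varepsilon)$ changes from empty to non-empty. We also dispense with the reachability of $m(T)$, its minimality among consistent automata, the universal property of $m(\X)$, and the prefix-closedness of $S$.

Termination proofs for relatives of $\LS$ commonly show that each counterexample advances some quantity. Angluin \cite{angluin87} derives growth of the state space from minimality among consistent automata. Rivest and Schapire \cite{rs} derive it by locating a faulty transition along the counterexample, and Muscholl and Walukiewicz \cite{mw} present a variant of $\LS$ for partial automata. By Section~\ref{example}, growth of the state space in every round is false for $\GL$. Weighted and categorical treatments \cite{pid,us,cps} use ranks or chains instead, and Bertram, Luckhardt and Silva \cite{bls} have recently isolated chain conditions for termination over semirings. Proposition~\ref{queries} shows what an argument of this type looks like for $\GL$. It uses Lemmas~\ref{size} and~\ref{agree} and, in addition, a comparison of consecutive tables, which the proof of Theorem~\ref{main} does without.

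The principle that we use in its place is old: a learner that respects all counterexamples exhausts any finite class of hypotheses. It underlies identification by enumeration \cite{gold} and exhaustive search with equivalence queries \cite{angluin88}. Refuted hypotheses are also excluded in this way by solver-based learners such as that of Laumen, Snel and Vaandrager \cite{lsv}, where agreement with the observations is a constraint passed to the solver. For $\GL$, this agreement is supplied by Lemma~\ref{agree}.

\section{Discussion and future work}

We have derived the correctness of $\GL$ from the bound $|S| \leq n$ and the identity $\sem{r} \cap E = r$. Each is used twice. The bound makes the supply of hypotheses finite and forces the last one to be minimal. The identity prevents repetitions and gives normality.

The proof asks little of the treatment of counterexamples: $E$ must grow, remain finite and suffix-closed, and contain each of them. It thus covers variants that add further columns. It does not directly cover the optimization in \cite[Section~6]{zss}, a separate result in which the counterexample itself need not become a column.

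Counting requires that there be finitely many automata of each size. This fails for weighted or probabilistic extensions of GKAT, and it would be interesting to know which chain conditions in the sense of \cite{bls} can take its place there.

\end{document}
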